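\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof for the cover time of a biased random walk on a random regular graph of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johansson, extending work with Cooper and Frieze, proved that for odd $r\ge3$ the random walk which prefers unvisited edges covers the vertices of a random $r$-regular graph in expected time $(1+o(1))\frac{1}{r-2}n\log n$, and its edges in expected time $(1+o(1))\frac{r}{2(r-2)}n\log n$. We give a short proof, based on a few one-step martingale calculations and the spectral gap. It also determines all partial cover times, up to an error of $o(n\log n)$.
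\end{abstract}

\section{Introduction}

Fix an odd integer $r\ge3$, let $n$ be even, and let $G_r$ be a uniformly random simple $r$-regular graph on $[n]$. The \emph{biased random walk}, also called the greedy random walk \cite{OS} or the edge process \cite{BCF}, starts at a uniformly random vertex. It leaves each vertex by a uniformly random unvisited edge if there is one, and by a uniformly random edge otherwise. For a fixed graph $G$, let $C_V^b(G)$ and $C_E^b(G)$ be the expected number of steps it needs to visit all vertices and all edges. We give a new proof of the following theorem, due to Cooper, Frieze and Johansson \cite{CFJ} for $r=3$ and to Johansson \cite{J} in general.

\begin{theorem}\label{thm:whp}
Let $r\ge3$ be odd. With high probability,\footnote{That is, with probability tending to $1$ as $n\to\infty$, abbreviated w.h.p. Implied constants depend only on $r$ and on any parameters shown as subscripts.}
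\[
C_V^b(G_r)\sim\frac{1}{r-2}\,n\log n,\qquad C_E^b(G_r)\sim\frac{r}{2(r-2)}\,n\log n .
\]
\end{theorem}

For comparison, Cooper and Frieze \cite{CFreg} found that the simple random walk has vertex cover time asymptotic to $\frac{r-1}{r-2}n\log n$. Even degrees behave differently, because a run of unvisited edges can then only get stuck where it began \cite{BCF,OS}. In that case Berenbrink, Cooper and Friedetzky \cite{BCF} proved that the vertex cover time is linear, and it is in fact asymptotic to $rn/2$ \cite{CFnet}.

We derive Theorem \ref{thm:whp} from a statement about partial cover times. Put $M=rn/2$, and let $T_V(s)$ and $T_E(t)$ be the random number of steps taken to visit $s$ vertices and $t$ edges. Define
\begin{align*}
\Delta_V&=\max_{1\le s\le n}\left|T_V(s)-\frac{n}{r-2}\log\frac{n}{n-s+1}\right|,\\
\Delta_E&=\max_{1\le t\le M}\left|T_E(t)-\frac{rn}{2(r-2)}\log\frac{M}{M-t+1}\right|.
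\end{align*}
Let $\GG$ be the set of simple $r$-regular graphs on $[n]$ for which all but the largest eigenvalue of the transition matrix of the simple random walk have absolute value at most $0.99$.

\begin{theorem}\label{thm:exp}
Let $r\ge3$ be odd. Averaging over both the graph and the walk,
\[
\E(\Delta_V+\Delta_E\mid G_r\in\GG)=o(n\log n).
\]
\end{theorem}

W.h.p.\ $G_r\in\GG$ (Lemma \ref{lem:Gr}). By Markov's inequality, then, w.h.p.\ $G_r$ is a graph on which $\Delta_V+\Delta_E$ has expectation $o(n\log n)$. Taking $s=n$ and $t=M$ gives Theorem \ref{thm:whp}. Theorem \ref{thm:exp} also gives the averaged partial cover times of \cite{J}, with no restriction on $s$ and $t$. Some conditioning is needed there, since $G_r$ may be disconnected; in \cite{J} a stopping time serves this purpose.

\section{Proof outline}\label{sec:outline}

We use the configuration model \cite{B}. Every vertex carries $r$ \emph{points}, and a uniformly random pairing of the points defines a multigraph $G$. The walk leaves a vertex through a uniformly random unvisited point, or through a uniformly random point if all $r$ have been visited, and arrives at the partner of that point. If it exhausts the edges of its component before those of $G$, we \emph{restart} it at the least vertex with an unvisited point. This never happens when $G$ is connected.

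Number the edges backwards, so that they are discovered in the order $e_M,e_{M-1},\dots,e_1$. Say that $e_m$ is first crossed from the point $x_m$ at the vertex $u_m$ to the point $y_m$ at the vertex $v_m$, and let $v_{M+1}$ be the starting vertex. \emph{Stage $m$} is the moment at which $x_m$ has been chosen but $y_m$ has not been revealed. At this stage,
\begin{itemize}
\item $\HH_m$ is the history of the walk;
\item $H_m$ is the graph on $[n]$ formed by the visited edges $e_{m+1},\dots,e_M$;
\item $F_m$ is the set of the $2m-1$ unvisited points other than $x_m$, which we call \emph{free};
\item $A_m$ is the set of endpoints of $e_1,\dots,e_m$, that is, of vertices carrying a point of $F_m\cup\{x_m\}$.
\end{itemize}
Given $\HH_m$, the point $y_m$ is uniform in $F_m$. Also $F_{m-1}=F_m\setminus\{y_m,x_{m-1}\}$ and $|A_m|\ge 2m/r$.

On a connected graph the walk moves from $v_{m+1}$ as a simple random walk until it hits $A_m$, which it does at $u_m$. If this takes $\tau_m\ge0$ steps, then
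\begin{equation}\label{eq:T}
T_E(M-k+1)=(M-k+1)+\sum_{m=k}^M\tau_m .
\end{equation}
The aim is to show that $\tau_m$ typically has mean about $\kappa n/(2m)$, where $\kappa=r/(r-2)$, because the unvisited edges are far apart.

This much is the plan of \cite{CFJ,J}, as is the passage from edges to vertices by counting the unvisited vertices at each stage. In those papers (we refer to the arXiv versions) the unvisited edges are separated by resampling the walk with a P\'olya urn. That requires exponential moment bounds for several classes of vertices and for the edges visited exactly once. Hitting times are then computed for ``root sets'' in a contracted graph, and a further argument passes from averages to almost all graphs.

We need none of these steps. Since $\tau_m$ has order $n/m$, it is enough to separate the edges \emph{on average, with weight $1/m$ on stage $m$}, and this is what the drift of a bounded supermartingale controls. Such a supermartingale shows that $x_m$ is rarely close to a free point. Expansion and the parity of $r$ transfer this to $y_m$. One application of optional stopping then gives the mean of $\tau_m$, with an error that is small in absolute value. Theorem \ref{thm:whp} therefore needs no separate concentration argument over graphs.

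Sections \ref{sec:Gr} and \ref{sec:srw} collect standard facts. Section \ref{sec:unvisited} deduces the separation of the unvisited edges from two lemmas, and Section \ref{sec:cover} computes the cover time. The two lemmas are proved in Sections \ref{sec:sizes} and \ref{sec:crowded}.

\section{Properties of $G_r$}\label{sec:Gr}

Apart from textbook martingale inequalities, the following is all that we quote.

\begin{lemma}\label{lem:Gr}
\begin{enumerate}[(i)]
\item The probability that $G$ is simple is bounded away from zero, and conditioned on being simple $G$ is distributed as $G_r$.
\item For fixed $K$, the expected number of vertices whose ball of radius $K$ in $G$ contains a cycle is $O_K(1)$.
\item W.h.p.\ $G_r\in\GG$.
\end{enumerate}
\end{lemma}

Part (i) is in \cite{B}. Part (ii) holds because the expected number of cycles of each fixed length is bounded \cite{B}. Part (iii) follows from Friedman's theorem \cite{F} (see also \cite{Bor}): for each $\e>0$, w.h.p.\ the nontrivial eigenvalues of the transition matrix have absolute value at most $2\sqrt{r-1}/r+\e$.

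Let $P$ be the transition matrix of a graph in $\GG$, and put $L=\lceil200\log n\rceil$. For $f:[n]\to\mathbb R$ with mean $\bar f$, the spectral decomposition of $P$ gives
\begin{gather}
\sum_v(f(v)-\bar f)^2\le100\ip{f}{(I-P)f}=\frac{100}{r}\sum_{\text{edges }vw}(f(v)-f(w))^2,\label{eq:poincare}\\
\ip{f}{P^if}\le n\bar f^{\,2}+0.99^i\ip ff,\label{eq:decay}\\
|P^L(v,w)-1/n|\le0.99^L\le n^{-2}.\label{eq:mix}
\end{gather}

\section{Simple random walks}\label{sec:srw}

The next lemma is standard (compare \cite[Chapters 2 and 3]{AF}), and we include its proof.

\begin{lemma}\label{lem:hit}
Let $(X_i)$ be a simple random walk from $v$ on a graph in $\GG$. Let $\tau\ge0$ be the hitting time of a nonempty set $A$, and write $\phi_A(v)=\E\tau$.
\begin{enumerate}[(i)]
\item $\sum_v\phi_A(v)\le100n^2/|A|$.
\item $\E\tau^2=O\big((n/|A|+\log n)^2\big)$.
\item If $\nu\ge0$ is a function vanishing outside $A$ and $h=\sum_{0\le i<L}P^i\nu$, then
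\[
\E h(X_\tau)-h(v)=(1+O(1/n))\,\bar\nu\,\phi_A(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\phi=\phi_A$ vanishes on $A$ and satisfies $(I-P)\phi=1$ elsewhere. So \eqref{eq:poincare} gives $|A|\bar\phi^{\,2}\le100n\bar\phi$.

(ii) Running the walk for $L$ steps and using \eqref{eq:mix} gives $\max\phi\le L+2\bar\phi\le L+200n/|A|$. By the Markov property, $\E\tau^2\le2\sum_{i\ge0}\E(\tau-i)^+\le2(\max\phi)^2$.

(iii) Outside $A$ we have $(P-I)h=P^L\nu=(1+O(1/n))\bar\nu$, by \eqref{eq:mix}. By optional stopping, $\E h(X_\tau)-h(v)=\E\sum_{i<\tau}(P-I)h(X_i)$.
\end{proof}

\section{The unvisited edges}\label{sec:unvisited}

\begin{definition}
The edge $e_m$ is \emph{$K$-isolated} if, in $G$, the ball of radius $K$ about $u_m$ contains no cycle and neither $u_m$ nor $v_m$ is within distance $K$ of $A_{m-1}$. Here $A_0=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:isolated}
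For every fixed $K$,
\[
\sum_{m=1}^M\frac1m\Pr\{G\in\GG\text{ and $e_m$ is not $K$-isolated}\}=o(\log n).
\]
\end{lemma}

\subsection{Set sizes and crowded points}

The distance between two points at stage $m$ is the distance between their vertices in $H_m$. A point $p\in F_m\cup\{x_m\}$ is \emph{$R$-crowded} at stage $m$ if some point of $F_m\setminus\{p\}$ is within distance $R$ of it. When we call $x_m$ or $y_m$ crowded, we mean at stage $m$. Let $O_m$ be the number of vertices carrying an odd number of points of $F_m$.

\begin{lemma}\label{lem:sizes}
\begin{enumerate}[(i)]
\item For every fixed $R$, we have $\sum_m\frac1m\Pr\{x_m\text{ is $R$-crowded}\}=O_R(1)$.
\item There is a constant $c>0$ such that $\Pr\{O_m<m/(2r)\}\le e^{-cm}$ for all $m$.
\item Let $e_{k(s)}$ be the edge along which the $s$th vertex is discovered. Conditioned on $G\in\GG$, w.h.p.
\[
\max_{2\le s\le n}\left|\log\frac{M}{k(s)}-\frac2r\log\frac{n}{n-s+1}\right|=O(\log\log n).
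\]
\end{enumerate}
\end{lemma}

Part (ii) is the only place where we use that $r$ is odd. The second lemma says that if many free points are crowded, then the walk is likely to leave through a crowded point.

\begin{lemma}\label{lem:crowded}
Let $K\ge1$ and $0<\e\le1/8$. There are constants $R,m_0,\eta>0$, depending only on $r,K,\e$, with the following property. Suppose that $m\ge m_0$ and that at stage $m$
\begin{enumerate}[(a)]
\item $H_m$ is a subgraph of some member of $\GG$,
\item $O_m\ge m/(2r)$, and
\item at least $\e m$ free points are $K$-crowded.
\end{enumerate}
Then $\Pr\{x_{m-1}\text{ is $R$-crowded}\mid\HH_m\}\ge\eta$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:isolated}}

A vertex equals $u_m$ for at most $r$ values of $m$. By Lemma \ref{lem:Gr}(ii), short cycles therefore contribute $O_K(1)$ to the sum.

Suppose that $u_m$ or $v_m$ is within distance $K$ of $A_{m-1}$. A shortest path from $\{u_m,v_m\}$ to $A_{m-1}$ uses none of $e_1,\dots,e_m$, so it lies in $H_m$. Hence $x_m$ or $y_m$ is $K$-crowded. By Lemma \ref{lem:sizes}(i), the first possibility contributes $O_K(1)$.

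For the second, fix $\e\le1/8$ and let $m\ge m_0$. Conditions (a)--(c) are determined by $\HH_m$, and (a) holds whenever $G\in\GG$. If (c) fails, then $y_m$ is $K$-crowded with conditional probability at most $\e$. By Lemma \ref{lem:crowded}, the probability that (a)--(c) all hold is at most $\eta^{-1}\Pr\{x_{m-1}\text{ is $R$-crowded}\}$. Together with Lemma \ref{lem:sizes}(ii), this gives
\[
\Pr\{G\in\GG\text{ and $y_m$ is $K$-crowded}\}\le\e+e^{-cm}+\eta^{-1}\Pr\{x_{m-1}\text{ is $R$-crowded}\}.
\]
Divide by $m$ and sum. By Lemma \ref{lem:sizes}(i) the total is at most $\e\log n+O_{K,\e}(1)$, and $\e$ was arbitrary. \qed

\section{Calculating the cover time}\label{sec:cover}

Fix $G\in\GG$, and write $\E_G$ and $\Pr_G$ for the walk on this graph. Let $\phi_m=\phi_{A_m}(v_{m+1})$. This is the conditional mean of $\tau_m$ given the walk up to its arrival at $v_{m+1}$. We split the stages at $m_1=\lceil n/\sqrt{\log n}\,\rceil$.

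\begin{lemma}\label{lem:one}
Always $\sum_{m\ge m_1}\phi_m=O(n\sqrt{\log n})$.
\end{lemma}

\begin{lemma}\label{lem:two}
There are constants $\e_K\to0$ such that for each $K\ge2$ and all large $n$,
\[
\E_G\sum_{m<m_1}\left|\phi_m-\frac{\kappa n}{2m}\right|
=O(n)\left(\sqrt{\log n}+\e_K\log n+K\sum_{m=1}^M\frac{\Pr_G\{e_m\text{ is not $K$-isolated}\}}{m}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Since $\sum_{m=k}^M1/m=\log(M/k)+O(1)$, equation \eqref{eq:T} gives
\[
\Delta_E\le O(n)+\max_k\Bigg|\sum_{m=k}^M(\tau_m-\phi_m)\Bigg|+\sum_{m=1}^M\left|\phi_m-\frac{\kappa n}{2m}\right|.
\]
The terms $\tau_m-\phi_m$ are martingale differences as $m$ decreases. By Lemma \ref{lem:hit}(ii), their variances add up to $O\big(\sum_m(n/m+\log n)^2\big)=O(n^2)$. So the maximum has expectation $O(n)$, by Doob's inequality.

In the last sum, the stages $m\ge m_1$ contribute $O(n\sqrt{\log n})$ by Lemma \ref{lem:one}, and the others are covered by Lemma \ref{lem:two}. Now average over $G\in\GG$. As $\Pr\{G\in\GG\}$ is bounded away from zero, Lemma \ref{lem:isolated} gives
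\[
\limsup_{n\to\infty}\frac{\E(\Delta_E\mid G\in\GG)}{n\log n}=O(\e_K).
\]
Letting $K\to\infty$ proves the statement for edges.

For vertices, $T_V(1)=0$ and $T_V(s)=T_E(M-k(s)+1)$ for $s\ge2$. So $\Delta_V$ exceeds $\Delta_E$ by at most $\kappa n/2$ times the maximum in Lemma \ref{lem:sizes}(iii). That maximum is always $O(\log n)$ and w.h.p.\ $O(\log\log n)$, so its expectation is $o(\log n)$.
\end{proof}

\subsection{Phase one: Proof of Lemma \ref{lem:one}}

We have $\phi_m=0$ unless $v_{m+1}\in A_{m+1}\setminus A_m$, and these sets are disjoint for different $m$. (Note that $\phi_M=0$.) For $m\ge m_1$ we also have $A_m\supseteq A_{m_1}$. Hence, by Lemma \ref{lem:hit}(i),
\[
\sum_{m\ge m_1}\phi_m\le\sum_v\phi_{A_{m_1}}(v)=O(n^2/m_1).\tag*{\qed}
\]

\subsection{Phase two: Proof of Lemma \ref{lem:two}}

Let $\nu_m(v)\le r$ be the number of edges among $e_1,\dots,e_m$ incident to $v$, so that $\bar\nu_m=2m/n$. Let $h_m=\sum_{i<L}P^i\nu_m$. Both functions are determined once the walk has arrived at $v_{m+1}$. Applying Lemma \ref{lem:hit}(iii) at that moment, and then Jensen's inequality, we get
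\begin{equation}\label{eq:main}
\E_G\left|\phi_m-\frac{\kappa n}{2m}\right|\le\frac{n}{2m}\,\E_G\Big(|h_m(u_m)-\kappa|+h_m(v_{m+1})\Big)+O\left(\frac{\E_G\phi_m}{n}\right).
\end{equation}
The last terms sum to $O(\log n)$ by Lemma \ref{lem:hit}(ii). Write $h_m=a_m+b_m$, where
\[
a_m=\sum_{0\le i<K}P^i\nu_m,\qquad b_m=\sum_{K\le i<L}P^i\nu_m .
\]

\emph{The terms $a_m$.} Start a simple random walk at one end of an edge of the infinite $r$-regular tree, and let $\kappa_K$ be its expected number of visits to the two ends at times $0,\dots,K-1$. On this tree the walk ever reaches a given neighbour with probability $q=1/(r-1)$, and returns to its start with the same probability. So $\kappa_K$ increases to $(1+q)/(1-q)=\kappa$.

If $e_m$ is $K$-isolated, then $a_m(u_m)=\kappa_K$. If $e_{m+1}$ is $K$-isolated, then $a_m(v_{m+1})=0$. In all cases $0\le a_m\le rK$. Therefore
\begin{equation}\label{eq:near}
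\sum_{m<m_1}\frac{|a_m(u_m)-\kappa|+a_m(v_{m+1})}{m}
=O\Bigg((\kappa-\kappa_K)\log n+K\sum_{m:\ e_m\text{ not $K$-isolated}}\frac1m\Bigg).
\end{equation}

\emph{The terms $b_m$.} These are small for every possible order of the edges. Let $J<2m_1$ be a power of two. For $m\le J$ we have $0\le b_m\le b_J$, so by \eqref{eq:decay},
\[
\sum_{J/2\le m<J}\big(b_m(u_m)+b_m(v_{m+1})\big)\le\sum_{j\le J}\big(b_J(u_j)+b_J(v_j)\big)=\ip{\nu_J}{b_J}
\le\sum_{K\le i<L}\left(\frac{4J^2}{n}+2rJ\cdot0.99^i\right).
\]
Dividing by $J/2$ and summing over $J$ gives
\begin{equation}\label{eq:far}
\sum_{m<m_1}\frac{b_m(u_m)+b_m(v_{m+1})}{m}=O\left(\frac{Lm_1}{n}+0.99^K\log n\right).
\end{equation}
Since $Lm_1/n=O(\sqrt{\log n})$, the lemma follows from \eqref{eq:main}--\eqref{eq:far} with $\e_K=\kappa-\kappa_K+0.99^K$. \qed

\section{Set sizes}\label{sec:sizes}

We prove the three parts of Lemma \ref{lem:sizes}. All martingales are with respect to $\HH_m$, with $m$ decreasing.

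\begin{proof}[Proof of (i)]
Let $\theta=1/(12r)$. At stage $m$, give a pair of points at distance $d$ the weight $\theta^d$, with $\theta^\infty=0$. Let $D_m$ be the total weight of the unordered pairs in $F_m\cup\{x_m\}$. Let $\sigma(p)$ be the total weight at stage $m$ of the pairs $\{p,q\}$ with $q\in F_m\setminus\{p\}$. Then $\sigma(p)\le r\sum_{d\ge0}(r\theta)^d\le2r$.

The pairs counted by $D_{m-1}$ are those in $F_m\setminus\{y_m\}$. At stage $m$ they have total weight $D_m-\sigma(x_m)-\sigma(y_m)$. Adding $e_m$ can shorten the distance between two points only by joining a path from one of them to $x_m$ with a path from $y_m$ to the other. So it raises the total weight by at most $\theta\sigma(x_m)\sigma(y_m)\le\sigma(x_m)/6$.

Since $y_m$ is uniform in $F_m$, the conditional mean of $\sigma(y_m)$ is $2(D_m-\sigma(x_m))/(2m-1)$. Thus, for $m\ge2$,
\[
\E(D_{m-1}\mid\HH_m)\le\frac{2m-3}{2m-1}\big(D_m-\sigma(x_m)\big)+\frac{\sigma(x_m)}{6}\le\frac{2m-3}{2m-1}\left(D_m-\frac{\sigma(x_m)}{2}\right).
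\]
If $x_m$ is $R$-crowded, then $\sigma(x_m)\ge\theta^R$. Dividing by $2m-3$, taking expectations and telescoping, we obtain
\[
\sum_{m=2}^M\frac{\theta^R\Pr\{x_m\text{ is $R$-crowded}\}}{2(2m-1)}\le\frac{D_M}{2M-1}=\frac{n\binom r2}{rn-1}\le\frac r2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
If $y_m$ is not the only free point at its vertex, then $x_{m-1}$ lies at the same vertex and $O_{m-1}=O_m$. The remaining case has conditional probability at most $O_m/(2m-1)$, and always $|O_{m-1}-O_m|\le2$. Hence
\[
\E(O_{m-1}\mid\HH_m)\ge\frac{2m-3}{2m-1}\,O_m ,
\]
so $Q_m=O_m/(2m-1)$ is a submartingale. Its increments satisfy $|Q_{j-1}-Q_j|\le4/(2j-3)$, so their squares for $j>m$ add up to $O(1/m)$. As $r$ is odd, $O_M=n-1$ and $Q_M\ge3/(4r)$. The event $O_m<m/(2r)$ implies $Q_m<1/(2r)$, and Azuma's inequality bounds its probability by $e^{-cm}$.
\end{proof}

\begin{proof}[Proof of (iii)]
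Let $U_m$ be the number of vertices outside $\{v_{m+1},\dots,v_{M+1}\}$. If there has been no restart by stage $m$, these are the unvisited vertices and all their points are free. In that case $U_m-U_{m-1}$ is $1$ with conditional probability $rU_m/(2m-1)$, and $0$ otherwise. For $r\le m\le M$ put
\[
p_m=\prod_{j=m+1}^M\left(1-\frac{r}{2j-1}\right)=\Theta\big((m/M)^{r/2}\big).
\]
Then $Z_m=U_m/p_m$, stopped at the first stage that follows a restart, is a nonnegative martingale with $Z_M=n-1$. Using $p_m\le2p_{m-1}$, we have
\[
\Var(Z_{m-1}\mid\HH_m)\le Z_m\,\frac{p_m-p_{m-1}}{p_{m-1}^2}\le2Z_m\left(\frac1{p_{m-1}}-\frac1{p_m}\right),
\]
and so $\Var Z_m\le2n/p_m$.

By Kolmogorov's inequality, w.h.p.\ $Z_m\ge n/2$ for all $m$ with $np_m\ge\log n$. By Doob's inequality, w.h.p.\ $Z_m\le n\log n$ for all $m$. The event $G\in\GG$ excludes restarts and has probability bounded away from zero. Conditioned on it, therefore, w.h.p.
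\[
np_m/2-\log n\le U_m\le np_m\log n\qquad\text{for all }r\le m\le M.
\]
Take $m=k(s)$. Then $U_m=n-s+1$, and $m\ge r$ because the $r$ edges at the new vertex are among $e_1,\dots,e_m$. So $np_{k(s)}$ is within a factor $4\log n$ of $n-s+1$. Taking logarithms finishes the proof.
\end{proof}

\section{The crowded points}\label{sec:crowded}

\begin{proof}[Proof of Lemma \ref{lem:crowded}]
Condition on $\HH_m$ and write $H=H_m$. Distances are measured in $H$, and they can only be smaller at stage $m-1$. Put
\[
\rho=\max\{K,\lceil12800/\e\rceil\},\qquad R=4\rho,\qquad\ell=\lfloor\e m/r\rfloor .
\]
We take $m_0$ large, in particular so that $\ell\ge\max\{\rho,\e m/(2r)\}$. Let $X$ be the set of vertices carrying a free point, so that $A_m=X\cup\{u_m\}$. Call $v\in X$ \emph{heavy} if at least three free points, its own included, lie within distance $2\rho$ of it. Call it \emph{light} otherwise.

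\medskip\noindent
\emph{Case 1: at least $\ell/2$ vertices are heavy.} With probability at least $\ell/(4m)$, the point $y_m$ lies at a heavy vertex $v$. There are then two other free points within distance $2\rho$ of $v$. With probability at least $r^{-2\rho}$, the walk follows a shortest path in $H$ from $v$ to a nearest vertex carrying a point of $F_m\setminus\{y_m\}$, and chooses $x_{m-1}$ there. One of the two points is different from $x_{m-1}$ and within distance $4\rho$ of it. So $x_{m-1}$ is $R$-crowded with probability at least $r^{-2\rho}\e/(8r)$.

\medskip\noindent
\emph{Case 2: fewer than $\ell/2$ vertices are heavy.} By (c) we can choose $\ell$ vertices which each carry a $K$-crowded free point. For each of these points, choose a vertex carrying another free point within distance $K$. Let $B$ consist of the at most $2\ell$ chosen vertices, together with all vertices carrying two or more free points. Let $Y=X\setminus B$.

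For every $b\in B$, the vertices of $B$ within distance $K$ of $b$ carry at least two free points. So $x_{m-1}$ is $K$-crowded whenever $y_m$ lies in $Y$ and $x_{m-1}$ lies in $B$. We bound the probability of this event from below.

By (a), $H$ is contained in some $G'\in\GG$. Let $f(v)$ be the probability that a simple random walk on $G'$ from $v$ first meets $A_m$ at a vertex of $B$. All edges at vertices outside $A_m$ belong to $H$, so $f$ depends only on $H$ and is harmonic in $H$ outside $A_m$. It equals $1$ on $B$ and $0$ on $A_m\setminus B$. Summation by parts gives
\[
\EE:=\sum_{vw\in H}(f(v)-f(w))^2=\sum_v(1-f(v))\sum_{w:\,vw\in H}(f(w)-f(v))=\sum_{v\in A_m\setminus B}\ \sum_{w:\,vw\in H}f(w).
\]
Each $v\in Y$ carries exactly one free point. If that point is $y_m$, the walk steps from $v$ along each edge $vw$ of $H$ with probability $1/r$. It then meets $A_m$ first in $B$ with probability $f(w)$. Since $A_m\setminus B\subseteq Y\cup\{u_m\}$, it follows that
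\begin{equation}\label{eq:flow}
\Pr\{x_{m-1}\text{ is $K$-crowded}\mid\HH_m\}\ge\frac{\EE-r}{r(2m-1)} .
\end{equation}
It remains to show that $\EE$ is at least a constant times $m$. The Poincar\'e inequality \eqref{eq:poincare} applies to $G'$, which has $m$ more edges than $H$. We make up for these edges by applying it on balls of radius $\rho$.

The set $B$ contains at least $\ell/2$ light vertices, and so does $Y$. Indeed, (b) gives $O_m\ge4\ell$, and a light vertex with an odd number of free points has exactly one. So at least $3\ell$ light vertices carry exactly one free point, and at most $2\ell$ of them are in $B$. As $f=1$ on $B$ and $f=0$ on $Y$, there is a set $S$ of at least $\ell/2$ light vertices on which $|f-\bar f|\ge1/2$.

For $v\in S$, let $N(v)$ be the ball of radius $\rho$ about $v$ in $H$. No vertex lies in three of these balls, since their centres would then be heavy. Each ball has at least $\rho$ vertices. To see this, note that an unvisited vertex is heavy, so the light vertices, of which there are at least $\ell\ge\rho$, have all been visited. By (a) there has been no restart, so the visited vertices form a connected subgraph of $H$.

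Let $\EE_v$ be the part of the sum $\EE$ coming from edges inside $N(v)$. For $v\in S$ and $w\in N(v)$, the Cauchy--Schwarz inequality along a shortest path gives $(f(v)-f(w))^2\le\rho\,\EE_v$. Hence
\[
\tfrac14\le(f(v)-\bar f)^2\le2\rho\,\EE_v+2(f(w)-\bar f)^2 .
\]
Average over $w\in N(v)$, sum over $v\in S$, and apply \eqref{eq:poincare} in $G'$. Each of the $m$ edges outside $H$ contributes at most $1$ there, so
\[
\frac\ell8\le4\rho\,\EE+\frac4\rho\sum_w(f(w)-\bar f)^2\le4\rho\,\EE+\frac{400}{r\rho}(\EE+m)\le5\rho\,\EE+\frac{\ell}{16},
\]
by the choice of $\rho$. Thus $\EE\ge\ell/(80\rho)\ge\e m/(160r\rho)$. For $m_0$ large, the right side of \eqref{eq:flow} is therefore at least a positive constant. Since $K\le R$, this completes the proof.
\end{proof}

\end{document}
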